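\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Nondegeneracy of the Toda lump]{A short proof of the nondegeneracy of the lump solution to the $2+1$ Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic Toda lattice
\[
\tfrac14\Delta q_n=e^{q_{n-1}-q_n}-e^{q_n-q_{n+1}}\quad\text{in }\R^2,\ n\in\mathbb Z,
\]
has a traveling lump whose $\tau$-function is a quadratic polynomial. Liu and Wei showed that this lump is nondegenerate by inverting two linearized B\"acklund transformations. We give a short proof of their theorem. In Fourier variables the linearized bilinear equation is a Schr\"odinger equation on the punctured plane, and this equation has an explicit positive solution.
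\end{abstract}
\maketitle

\section{Introduction and statement of main results}

This paper concerns the $2+1$ Toda lattice
\begin{equation}\label{Toda}
\frac14\Delta q_n=e^{q_{n-1}-q_n}-e^{q_n-q_{n+1}}\quad\text{in }\R^2,\ n\in\mathbb Z,
\end{equation}
an integrable system which can be studied by inverse scattering \cite{VA} or by Hirota's bilinear method \cite{Hirota}. Among its explicit solutions is the lump
\begin{equation}\label{lump}
Q_n(x,y)=\ln\frac{\frac14+(n-1+2\sqrt2x)^2+4y^2}{\frac14+(n+2\sqrt2x)^2+4y^2},
\end{equation}
a lattice counterpart of the lump of the KP-I equation. Its history is recalled in \cite{LW}.

\medskip

Toda systems govern the interaction of nearly parallel interfaces in the Allen-Cahn equation; see \cite{DKPW}, and \cite{GLWY} for the role of lumps. To build solutions of the Allen-Cahn equation in this way, one has to know the kernel of the linearized Toda system. For the lump, the kernel was determined by Liu and Wei \cite{LW}. Our aim is a simpler proof of their result.

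\begin{theorem}\label{Main}
Assume that $\{U_n\}$ solves
\begin{equation}\label{lin}
\frac14\Delta U_n=e^{Q_{n-1}-Q_n}(U_{n-1}-U_n)-e^{Q_n-Q_{n+1}}(U_n-U_{n+1})\quad\text{in }\R^2,\ n\in\mathbb Z,
\end{equation}
that $U_{n+1}(x,y)=U_n\big(x+\frac1{2\sqrt2},y\big)$, and that $U_n(x,y)\to0$ as $x^2+y^2\to+\infty$. Then there are constants $c_1,c_2$ such that
\[
U_n=c_1\partial_xQ_n+c_2\partial_yQ_n .
\]
\end{theorem}

\begin{remark}
As in \cite{LW}, no rate of decay is assumed. The factor $\frac14$ in \eqref{lin} is missing from the statement of Theorem 1 in the arXiv version of \cite{LW}. This is a misprint: \eqref{lin} is the linearization of \eqref{Toda}, and it is the equation treated in the proof there (see \cite[(2.4)]{LW}).
\end{remark}

The proof in \cite{LW}, which is the only earlier one known to us, joins the lump to the trivial solution by two B\"acklund transformations. Their linearizations are inverted through singular ordinary differential equations, and at each step a compatibility condition and a growth estimate have to be established. Linearized transformations of this kind have also been applied to Toda solitons \cite{MP,Mi} and to KP-I lumps \cite{LWKP,LWY}.

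\medskip

Our proof uses no B\"acklund transformation. The idea is the following. A solution of \eqref{lin} gives a solution $\eta$ of the linearized bilinear equation. The coefficients of that equation are quadratic polynomials, so its Fourier transform in \emph{both} variables is a differential equation of second order. If $-p$ is the symbol of the linearization of \eqref{Toda} at zero, then in suitable coordinates $g=p^2\hat\eta$ satisfies
\[
-\Delta g+\Big(\frac14-2\Delta\ln p\Big)g=0\quad\text{in }\R^2\setminus\{0\}.
\]
We exhibit a solution $w\ge1$ of this equation, and comparison with $w$ forces $g=0$. Hence $\eta$ is a polynomial, and it can be found by comparing coefficients.

Two ingredients are taken from earlier work. The passage from $U_n$ to $\eta$ follows \cite[Section 2]{LW}, although we need only $L^2$ bounds in place of the pointwise ones used there. The comparison with a positive solution is the Liouville argument of Berestycki, Caffarelli and Nirenberg \cite{BCN}; see also \cite{AC}. Both are proved below in the form we need. We also mention that a different kind of positivity in Fourier variables, namely total positivity, was used by Albert \cite{Al} for one-dimensional solitary waves.

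\section{Preliminaries on the bilinear form of the linearized equation}

We use the variables $X=2\sqrt2x$, $Y=2y$. For a function or distribution $z$, we write $z_\pm(X,Y)=z(X\pm1,Y)$ and
\[
\delta z=z_--z,\qquad \Lambda z=z_++z_--2z,\qquad L=2\partial_X^2+\partial_Y^2,\qquad P=L-\Lambda .
\]
Thus $L=\frac14(\partial_x^2+\partial_y^2)$, and
\begin{equation}\label{dd}
\delta(z-z_+)=\delta z-(\delta z)_+=\Lambda z.
\end{equation}
The $\tau$-function of the lump is
\[
\theta=X^2+Y^2+\frac14,\qquad\text{so that}\qquad Q_0=\delta\ln\theta,\quad a:=e^{Q_0-Q_1}=\frac{\theta_+\theta_-}{\theta^2}.
\]
Since $\theta_\pm=\theta+1\pm2X$, we have
\begin{equation}\label{tau}
\theta_+\theta_-=\theta^2+6\theta-8X^2-4Y^2 .
\end{equation}
In particular, $\theta(a-1)$ and all its derivatives are bounded.

From now on $\{U_n\}$ is as in Theorem \ref{Main}. Then $U_n(x,y)=u(X+n,Y)$ for a function $u$ which tends to zero at infinity. Set
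\[
v=u-u_+,\qquad f=(a-1)v.
\]
Equation \eqref{lin} reads $Lu=\delta(av)$. By \eqref{dd}, this gives
\begin{equation}\label{uv}
Pu=\delta f,\qquad Pv=\Lambda f .
\end{equation}

We use the Fourier transform $\hat z(k)=\int e^{-i(\xi X+\zeta Y)}z\,dXdY$, where $k=(\xi,\zeta)$, extended to tempered distributions. The symbols of $-L$, $-\Lambda$ and $-P$ are
\[
\ell=2\xi^2+\zeta^2,\qquad s=2-2\cos\xi,\qquad p=\ell-s .
\]
They satisfy
\begin{equation}\label{p}
0\le s\le\min\{\xi^2,4\},\qquad |k|^2\le p\le2|k|^2,\qquad|\nabla p|\le6|k|,\qquad\Delta p=4+s.
\end{equation}
Here and below, $\nabla$ and $\Delta$ act in the variable $k$. If a tempered distribution $z$ solves $Pz=0$, then $\hat z$ is supported at the origin, so $z$ is a polynomial. Therefore
\begin{equation}\label{uniq}
\text{if $z$ is continuous, $z\to0$ at infinity and $Pz=0$, then $z=0$.}
\end{equation}

\begin{lemma}\label{potential}
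The functions $f$, $Xf$, $Yf$, $\theta f$ belong to $H^2(\R^2)$, and $\hat f$ is bounded. Moreover, there is a tempered distribution $\psi$ such that
\[
u=\delta\psi,\qquad L\psi=a\Lambda\psi,\qquad\text{and}\qquad\hat\psi=-\hat f/p\ \text{ in }\R^2\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
Since $v$ is bounded, $|f|\le C/\theta$, so $f\in L^2$. By \eqref{p}, $s/p\le C(1+|k|^2)^{-1}$. Hence $\hat v_0=s\hat f/p$ defines a function $v_0\in H^2(\R^2)$. It is continuous, tends to zero at infinity, and solves $Pv_0=\Lambda f$. By \eqref{uv} and \eqref{uniq}, $v=v_0\in H^2$. It follows that $\theta f=\theta(a-1)v\in H^2$. Multiplying by $1/\theta$, $X/\theta$ and $Y/\theta$, we get $f,Xf,Yf\in H^2$. As $f$ is the product of the $L^2$ functions $1/\theta$ and $\theta f$, it is integrable, and $\hat f$ is bounded.

We can therefore define a tempered distribution $\psi$ by
\[
\langle\hat\psi,\varphi\rangle=-\int_{\R^2}\frac{\hat f(k)}{p(k)}\Big(\varphi(k)-\varphi(0)\mathbf 1_{\{|k|<1\}}\Big)\,dk .
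\]
The symbols of $P$ and $\delta$ vanish at $k=0$, so the subtracted term does not contribute to $P\psi$ or $\delta\psi$. Thus
\[
P\psi=f,\qquad\widehat{\delta\psi}=(1-e^{-i\xi})\hat f/p .
\]
The last function is integrable, because $\hat f\in L^2\cap L^\infty$ and $|1-e^{-i\xi}|/p\le\min\{|k|^{-1},2|k|^{-2}\}$. So $\delta\psi$ is continuous and tends to zero at infinity. Since $P(u-\delta\psi)=0$, \eqref{uniq} gives $u=\delta\psi$. Then $\Lambda\psi=v$ by \eqref{dd}, and $L\psi=f+v=a\Lambda\psi$.
\end{proof}

The linearization of Hirota's bilinear equation at $\theta$, called $T_\theta$ in \cite{LW}, is the operator
\begin{equation}\label{T}
T\eta=\theta P\eta-2X(4\partial_X\eta-\eta_++\eta_-)-4Y\partial_Y\eta+(6\eta-\eta_+-\eta_-).
\end{equation}
We take \eqref{T} as the definition of $T$.

\begin{lemma}\label{bilinear}
For every tempered distribution $z$, we have $T(\theta z)=\theta^2(Lz-a\Lambda z)$.
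\end{lemma}

\begin{proof}
Put $\eta=\theta z$. The quotient rule and the definition of $a$ give
\begin{align*}
\theta^2Lz&=\theta L\eta-8X\partial_X\eta-4Y\partial_Y\eta-6\eta+(16X^2+8Y^2)z,\\
\theta^2a\Lambda z&=\theta_-\eta_++\theta_+\eta_--2\theta_+\theta_-z .
\end{align*}
By $\theta_\pm=\theta+1\pm2X$ and \eqref{tau}, the second line equals
\[
\theta\Lambda\eta+\eta_++\eta_--2X(\eta_+-\eta_-)-12\eta+(16X^2+8Y^2)z.
\]
Subtracting this from the first line, we obtain \eqref{T}.
\end{proof}

\section{The linearized bilinear equation in Fourier variables}

This section is devoted to the key step of the proof.

\begin{proposition}\label{poly}
If $\psi$ is the distribution of Lemma \ref{potential}, then $\theta\psi$ is a polynomial.
\end{proposition}

On $\R^2\setminus\{0\}$ we introduce the smooth real potential
\[
V=\frac14-2\Delta\ln p=\frac14-\frac{2\Delta p}{p}+\frac{2|\nabla p|^2}{p^2},
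\]
and we consider the equation
\begin{equation}\label{S}
\Delta g=Vg\quad\text{in }\R^2\setminus\{0\}.
\end{equation}
By elliptic regularity, its distributional solutions are smooth in $\R^2\setminus\{0\}$.

\begin{lemma}\label{fourier}
If $\eta$ is a tempered distribution with $T\eta=0$, then $g=p^2\hat\eta$ solves \eqref{S}.
\end{lemma}

\begin{proof}
Under the Fourier transform, multiplication by $X$, $Y$, $\theta$ becomes $i\partial_\xi$, $i\partial_\zeta$, $\frac14-\Delta$. The transforms of
\[
4\partial_X\eta-\eta_++\eta_-,\qquad2\partial_Y\eta,\qquad6\eta-\eta_+-\eta_-
\]
are $i(\partial_\xi p)\hat\eta$, $i(\partial_\zeta p)\hat\eta$ and $(\Delta p)\hat\eta$. Hence
\begin{align*}
\widehat{T\eta}&=\big(\Delta-\tfrac14\big)(p\hat\eta)+2\operatorname{div}(\hat\eta\nabla p)+(\Delta p)\hat\eta\\
&=p\Delta\hat\eta+4\nabla p\cdot\nabla\hat\eta+\big(4\Delta p-\tfrac14p\big)\hat\eta .
\end{align*}
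Since $\Delta g=p^2\Delta\hat\eta+4p\nabla p\cdot\nabla\hat\eta+(2p\Delta p+2|\nabla p|^2)\hat\eta$, we get $\Delta g-Vg=p\,\widehat{T\eta}=0$ away from the origin.
\end{proof}

\begin{lemma}\label{positive}
The function
\[
w=\frac{(\ell+s)\cosh(\zeta/2)+4\zeta\sinh(\zeta/2)}{\ell-s}
\]
solves \eqref{S}, and $w\ge1$.
\end{lemma}

\begin{proof}
The inequality holds because $s\ge0$ and $\zeta\sinh(\zeta/2)\ge0$. For any smooth $h$, the quotient rule gives
\begin{equation}\label{h}
p^2e^{-\zeta/2}(\Delta-V)\frac{e^{\zeta/2}h}{p}=p(\Delta h+\partial_\zeta h)+h(\Delta p-\partial_\zeta p)-2\nabla p\cdot\nabla h .
\end{equation}
Take $h=\ell+s+4\zeta$. Using $s''=2-s$ and $(s')^2=4s-s^2$, we find
\begin{align*}
p(\Delta h+\partial_\zeta h)&=(\ell-s)(12-s+2\zeta),\\
h(\Delta p-\partial_\zeta p)&=(\ell+s+4\zeta)(4+s-2\zeta),\\
2\nabla p\cdot\nabla h&=32\xi^2+8\zeta^2+16\zeta-8s+2s^2 .
\end{align*}
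The first two lines add up to the third. So \eqref{h} vanishes, and $e^{\zeta/2}h/p$ solves \eqref{S}. Since $V$ is even in $\zeta$, the even part in $\zeta$ of this solution is again a solution. That even part is $w$.
\end{proof}

\begin{remark}
In terms of Hirota derivatives, \eqref{S} reads $(D_\xi^2+D_\zeta^2-\frac14)(pg)\cdot p=0$. Thus the Fourier transform exchanges the roles of the $\tau$-function $\theta$ and the symbol $p$. This suggests taking for $pg$ an exponential times a function of the same shape as $p$. Inserting $h=\zeta^2+b\zeta+c(\xi)$ in \eqref{h} leads to the choice made above.
\end{remark}

\begin{lemma}\label{liouville}
Let $g\in L^2(\R^2)$ solve \eqref{S}, and suppose that
\begin{equation}\label{small}
\int_{|k|<\varepsilon}|g|^2\,dk\le C\varepsilon^2\quad\text{for }0<\varepsilon<1 .
\end{equation}
Then $g=0$.
\end{lemma}

\begin{proof}
We argue as in \cite{BCN}. Since $V$ is real, we may assume that $g$ is real. By Lemma \ref{positive}, $\sigma=g/w$ satisfies
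\begin{equation}\label{div}
\operatorname{div}(w^2\nabla\sigma)=w\Delta g-g\Delta w=0\quad\text{in }\R^2\setminus\{0\}.
\end{equation}
Let $\Omega_\varepsilon=\{|k|<\varepsilon\}\cup\{|k|>1/\varepsilon\}$. Choose $\chi_\varepsilon\in C_c^\infty(\R^2\setminus\{0\})$ with values in $[0,1]$ and equal to $1$ outside $\Omega_\varepsilon$, such that $|\nabla\chi_\varepsilon|\le C/\varepsilon$ for $|k|<\varepsilon$ and $|\nabla\chi_\varepsilon|\le C$ for $|k|>1/\varepsilon$. The assumptions on $g$ give $\|g\nabla\chi_\varepsilon\|_{L^2}\le M$, with $M$ independent of $\varepsilon$. Testing \eqref{div} with $\chi_\varepsilon^2\sigma$, we obtain
\begin{equation}\label{cacc}
\int\chi_\varepsilon^2w^2|\nabla\sigma|^2=-2\int\chi_\varepsilon wg\,\nabla\sigma\cdot\nabla\chi_\varepsilon\le2M\Big(\int_{\Omega_\varepsilon}\chi_\varepsilon^2w^2|\nabla\sigma|^2\Big)^{1/2}.
\end{equation}
The left side is therefore at most $4M^2$, and letting $\varepsilon\to0$ we see that $w\nabla\sigma\in L^2$. But then the right side of \eqref{cacc} tends to zero with $\varepsilon$. So $\nabla\sigma=0$, and $g$ is a constant multiple of $w$. Since $w\ge1$ and $g\in L^2$, the constant is zero.
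\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
Let $\eta=\theta\psi$, and let $g$ be the restriction of $p^2\hat\eta$ to $\R^2\setminus\{0\}$. Lemmas \ref{potential} and \ref{bilinear} give $T\eta=0$, so $g$ solves \eqref{S} by Lemma \ref{fourier}. Away from the origin $\hat\eta=(\Delta-\frac14)(\hat f/p)$, that is,
\[
g=p\big(\Delta-\tfrac14\big)\hat f-2\nabla p\cdot\nabla\hat f+\Big(\frac{2|\nabla p|^2}{p}-\Delta p\Big)\hat f .
\]
By \eqref{p},
\[
|g|\le C\Big(|k|^2|\widehat{\theta f}|+|k|\,|\widehat{Xf}|+|k|\,|\widehat{Yf}|+|\hat f|\Big).
\]
All four terms are in $L^2(\R^2)$ by Lemma \ref{potential}. On $\{|k|<\varepsilon\}$, the first three are at most $\varepsilon$ times a fixed $L^2$ function, and the last is bounded. Thus \eqref{small} holds, and Lemma \ref{liouville} gives $g=0$. Hence $\hat\eta$ is supported at the origin, which means that $\eta$ is a polynomial.
\end{proof}

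\section{Proof of Theorem \ref{Main}}

It remains to identify the polynomial $\theta\psi$.

\begin{proof}[Proof of Theorem \ref{Main}]
Divide this polynomial by $\theta$, which is monic of degree two in $X$. We obtain polynomials $R,A,B$ such that
\[
\psi=R(X,Y)+\frac{A(Y)X+B(Y)}{\theta}.
\]
Fix $Y$ and let $X\to+\infty$. Both $u=\delta\psi$ and the fraction tend to zero, so the polynomial $\delta R$ does too. Hence $\delta R=0$, and $R$ depends only on $Y$. Applying Lemma \ref{bilinear} to $R$, and formula \eqref{T} to $AX+B$, we get
\[
0=T(\theta\psi)=\theta^2R''+\theta(A''X+B'')-4XYA'+4(B-YB').
\]
The coefficients of $X^4$, $X^3$, $X^2$, $X$ and $1$ give, in this order,
\[
R''=0,\qquad A''=0,\qquad B''=0,\qquad A'=0,\qquad B=YB'.
\]
Thus $AX+B=2\alpha X+2\beta Y$ for some constants $\alpha,\beta$, and
\[
u=\delta\Big(\frac{2\alpha X+2\beta Y}{\theta}\Big)=(\alpha\partial_X+\beta\partial_Y)\,\delta\ln\theta=\alpha\partial_XQ_0+\beta\partial_YQ_0 .
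\]
Replacing $X$ by $X+n$, we conclude that $U_n=c_1\partial_xQ_n+c_2\partial_yQ_n$, with $c_1=\alpha/(2\sqrt2)$ and $c_2=\beta/2$.
\end{proof}

\end{document}
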